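\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22.5truemm]{geometry}
\usepackage{indentfirst}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\sqrt{-1}\,\partial\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large Effective Strong Openness for Several Weights from H\"ormander's Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Takakura's effective strong openness theorem for several plurisubharmonic weights. The only input from $L^2$ theory is the ordinary H\"ormander estimate for scalar functions. We apply it once for each weight and add the results; the number $\min(n,r)$ in the theorem appears as a bound for the rank of a Hermitian form. No division theorem, vector bundle or twisted estimate is needed.
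\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi$ be a plurisubharmonic function on a domain in $\C^n$. Its multiplier ideal sheaf $\cI(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. The strong openness property says that each stalk $\cI_x(\varphi)$ equals $\cI_x(p\varphi)$ for some $p>1$. When $\cI_x(\varphi)=\cO_x$, this is due to Favre--Jonsson \cite{FJ} in dimension two and to Berndtsson \cite{B} in all dimensions. The general case is a theorem of Guan--Zhou \cite{GZopen}. Guan \cite{Guan} then found a sharp effective version, which was later approached in other ways by Bao--Guan \cite{BG} and Nguyen--Wang \cite{NW}.

Takakura recently extended Guan's inequality to several weights. Our purpose is to give a simpler proof of this extension, which reads as follows. Throughout the paper $m:=\min(n,r)$, plurisubharmonic functions are not identically $-\infty$, and integrals without an indicated measure are Lebesgue integrals.

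\begin{thm}[Theorem 1.2 in \cite{T26}]\label{main}
Let $\Omega\subset\C^n$ be a pseudoconvex domain, and let $\psi,\varphi_1,\dots,\varphi_r$ be plurisubharmonic on $\Omega$ with all $\varphi_i<0$. Suppose that $f\in\cO(\Omega)$ and $p_1,\dots,p_r>1$ satisfy
\[
I:=\int_\Omega|f|^2e^{-\psi-\varphi_1-\dots-\varphi_r}<\infty,
\qquad a:=\sum_{i=1}^r\frac1{p_i}<m .
\]
Then
\[
c:=\inf\Big\{\int_\Omega|g|^2e^{-\psi}\;:\;g\in\cO(\Omega),\ f-g\in\sum_{i=1}^r\Gamma\big(\Omega,\cI(p_i\varphi_i+\psi)\big)\Big\}
\le\Big(1-\frac am\Big)I .
\]
\end{thm}

We deduce it from a monotonicity property of minimal integrals. Write $A^2(U,\Phi)$ for the space of holomorphic functions in $L^2(U,e^{-\Phi})$.

\begin{thm}\label{mono}
Let $\Omega\subset\C^n$ be a pseudoconvex domain, and let $\psi,u_1,\dots,u_r$ be plurisubharmonic on $\Omega$ with all $u_i$ bounded above. Put
\[
s:=\sum_{i=1}^re^{u_i},\qquad J:=\sum_{i=1}^rA^2(\Omega,\psi+u_i)\subset A^2(\Omega,\psi).
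\]
Let $\chi\colon\R\to\R$ be smooth and convex, with $\chi(x)\to+\infty$ as $x\to+\infty$. Then for every $f\in A^2(\Omega,\psi)$ the function
\[
G(t):=t^m\inf_{g\in f+J}\int_\Omega|g|^2e^{-\psi-\chi(ts)}
\]
is nondecreasing on $(0,\infty)$.
\end{thm}

The proof of Theorem \ref{main} in \cite{T26} goes through a sharp Skoda-type division theorem (see also \cite{T25}). That theorem rests on Nakano positivity for a twist of a kernel bundle, on Skoda's inequality for the second fundamental form, and on a twisted $L^2$ estimate whose auxiliary functions solve a system of differential equations. The division estimate is then averaged over $r$ parameters. We use none of these steps. The inequality $G'\ge0$ follows by adding $r$ scalar H\"ormander estimates, and Theorem \ref{main} follows by one integration in $t$.

Several ideas are borrowed. Obtaining a sharp constant from a monotone family of weighted extremal problems is the method of Berndtsson--Lempert \cite{BL}, which was applied to the case of one weight in \cite{NW}. Those papers get monotonicity from Berndtsson's convexity theorem, whereas we estimate the first derivative directly. Multiplying a function by a ratio of weights in order to preserve an orthogonality relation is a device of Berndtsson--Charpentier \cite{BC}, used for $L^2$ extension by Chen \cite{Chen} and B{\l}ocki \cite{Bl}. The function $s$ and its rescaling are suggested by \cite{A,T26}, and the final integration over sublevel sets follows \cite{Guan}. Our contribution is the summation argument of Lemma \ref{key}.

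Theorems \ref{mono} and \ref{main} are proved in Sections \ref{sec:mono} and \ref{sec:main}. Section \ref{sec:rel} compares the argument with $L^2$ division.

\section{Monotonicity of minimal $L^2$ integrals}\label{sec:mono}

In this section we state H\"ormander's estimate, derive from it an inequality for functions orthogonal to $J$, and prove Theorem \ref{mono}.

\subsection{H\"ormander's $L^2$ estimate}

For a $(1,0)$-form $\alpha$ we write $[\alpha]:=\sqrt{-1}\,\alpha\wedge\bar\alpha$. For semipositive $(1,1)$-forms $\omega$ and $\theta$, put $\omega_\varepsilon:=\omega+\varepsilon\dd|z|^2$ and
\[
\tr_\omega\theta:=\lim_{\varepsilon\downarrow0}\tr_{\omega_\varepsilon}\theta\in[0,\infty],
\qquad |\bar\alpha|^2_\omega:=\tr_\omega[\alpha].
\]
For $\omega>0$ these are the usual trace and norm. The trace is additive in $\theta$. Looking at eigenvalues with respect to $\omega_\varepsilon$, we see that
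\begin{equation}\label{trace}
\tr_\omega\theta\le C\rank\theta\qquad\text{whenever } C\ge0 \text{ and } 0\le\theta\le C\omega .
\end{equation}

\begin{thm}[H\"ormander \cite{H}; for singular weights see Th\'eor\`eme 5.1 in \cite{D}]\label{hor}
Let $U\subset\C^n$ be a bounded pseudoconvex domain and $\Phi$ a plurisubharmonic function on $U$. Suppose that $\dd\Phi\ge\omega$ for a continuous semipositive $(1,1)$-form $\omega$. If $v\in L^2(U,e^{-\Phi})$ is smooth and $h$ is its orthogonal projection onto $A^2(U,\Phi)$, then
\[
\int_U|v-h|^2e^{-\Phi}\le\int_U|\dbar v|^2_\omega\,e^{-\Phi}.
\]
\end{thm}

This is the standard estimate for the minimal solution $w=v-h$ of $\dbar w=\dbar v$. It is often stated for $\omega>0$. The semipositive case follows by applying that statement to $\Phi+\varepsilon|z|^2$ and letting $\varepsilon\downarrow0$.

\subsection{An inequality for minimizers}

\begin{lem}\label{key}
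In the setting of Theorem \ref{mono}, let $g\in A^2(\Omega,\psi)$ be orthogonal to $J$ in $L^2(\Omega,e^{-\psi-\chi(s)})$. Then
\[
\int_\Omega\big(s\chi'(s)-m\big)|g|^2e^{-\psi-\chi(s)}\le0 .
\]
\end{lem}

\begin{proof}
Since $\chi$ grows at least linearly at $+\infty$, we can define smooth functions on $\R$ by
\[
\sigma(x):=-\log\int_x^\infty e^{-\chi(y)}\,dy,\qquad H:=\sigma'=e^{\sigma-\chi},\qquad L:=\frac{H'}{H}=H-\chi'.
\]
By convexity of $\chi$, the function $1/H(x)=\int_0^\infty e^{\chi(x)-\chi(x+y)}\,dy$ is nonincreasing. Hence $L\ge0$.

\medskip\noindent
\textbf{Step 1. Smooth weights.}
Let $U\Subset\Omega$ be a pseudoconvex domain. In this step the $u_i$ are any smooth plurisubharmonic functions near $\overline U$, and the orthogonality of $g$ is not used. The weight $\psi$ may be singular. We abbreviate $H(s),L(s)$ to $H,L$ and set
\[
d\mu:=e^{-\psi-\chi(s)}\,d\lambda,\qquad \Phi_i:=\psi+u_i+\sigma(s),\qquad v_i:=He^{u_i}g,
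\]
where $d\lambda$ is Lebesgue measure. Let $h_i$ be the orthogonal projection of $v_i$ onto $A^2(U,\Phi_i)$. Since $v_ie^{-\Phi_i}d\lambda=g\,d\mu$, we have
\begin{equation}\label{left}
\int_U|v_i-h_i|^2e^{-\Phi_i}=\int_Uv_i\,\overline{(v_i-h_i)}\,e^{-\Phi_i}
=\int_UHe^{u_i}|g|^2\,d\mu-\int_Ug\bar h_i\,d\mu .
\end{equation}
Moreover $\dbar v_i=v_i\bar\alpha_i$ with $\alpha_i:=\partial u_i+L\,\partial s$, and
\[
\dd\Phi_i\ \ge\ H\dd s+HL[\partial s]\ \ge\ \omega:=H\sum_{j=1}^re^{u_j}[\partial u_j]+HL[\partial s].
\]
The form $\omega$ does not depend on $i$. We apply Theorem \ref{hor} to each $v_i$ and add, using \eqref{left}:
\begin{equation}\label{sum}
\int_UsH|g|^2\,d\mu-\sum_i\int_Ug\bar h_i\,d\mu
\le\int_U\tr_\omega\Big(\sum_iHe^{u_i}[\alpha_i]\Big)|g|^2\,d\mu .
\end{equation}

Since $\partial s=\sum_ie^{u_i}\partial u_i$ lies in the span of the $\partial u_i$, we have $\rank\omega\le\min(n,r)=m$. Expanding $[\alpha_i]$ and using the same formula for $\partial s$ gives
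\begin{equation}\label{identity}
\sum_iHe^{u_i}[\alpha_i]=\omega+\theta,\qquad\theta:=HL(1+sL)[\partial s].
\end{equation}
The Cauchy--Schwarz inequality $[\partial s]\le s\sum_ie^{u_i}[\partial u_i]$ yields $H(1+sL)[\partial s]\le s\omega$. Thus $0\le\theta\le sL\omega$, and $\theta$ has rank at most one. Applying \eqref{trace} to $\omega$ and to $\theta$, we find that the trace in \eqref{sum} is at most $m+sL$. As $H-L=\chi'(s)$, we conclude that
\begin{equation}\label{smooth}
\int_U\big(s\chi'(s)-m\big)|g|^2e^{-\psi-\chi(s)}\le\sum_i\int_Ug\bar h_i\,e^{-\psi-\chi(s)} .
\end{equation}

\medskip\noindent
\textbf{Step 2. General weights.}
Exhaust $\Omega$ by an increasing sequence of pseudoconvex domains $U_k\Subset\Omega$, and let $M$ be an upper bound for all $u_i$. Convolution gives smooth plurisubharmonic functions $u_{i,k}\le M$ near $\overline{U_k}$ which converge pointwise to $u_i$. Let $s_k$, $v_{i,k}$, $h_{i,k}$ be the corresponding functions from Step 1, with $h_{i,k}$ extended by zero outside $U_k$.

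Since $0\le s_k\le re^M$, the functions $\chi,\chi',\sigma,H$ evaluated at $s_k$ are uniformly bounded. Projection does not increase norms, so
\[
\int_{U_k}|h_{i,k}|^2e^{-\psi-u_{i,k}}\le C\int_{U_k}|v_{i,k}|^2e^{-\psi-u_{i,k}}\le C'\int_\Omega|g|^2e^{-\psi}
\]
with $C,C'$ independent of $k$. In particular $(h_{i,k})_k$ is bounded in $L^2(\Omega,e^{-\psi})$. As $\psi$ is locally bounded above, a subsequence converges, both weakly in this space and locally uniformly, to a holomorphic function $h_i$. By Fatou's lemma, $h_i\in A^2(\Omega,\psi+u_i)\subset J$.

Now let $k\to\infty$ in \eqref{smooth} along a subsequence that works for all $i$. By dominated convergence, the left side tends to the integral in the lemma, and $ge^{-\chi(s_k)}\to ge^{-\chi(s)}$ strongly in $L^2(\Omega,e^{-\psi})$. The right side therefore tends to $\sum_i\int_\Omega g\bar h_ie^{-\psi-\chi(s)}$, which vanishes because $g$ is orthogonal to $J$.
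\end{proof}

\subsection{A proof of the monotonicity theorem}

\begin{proof}[Proof of Theorem \ref{mono}]
Since $s$ is bounded, the weights $e^{-\psi-\chi(ts)}$ define equivalent norms on $A^2(\Omega,\psi)$, and the closure $\overline J$ is the same for all of them. Thus $G=\inf_{g\in f+\overline J}F_g$, where
\[
F_g(t):=t^m\int_\Omega|g|^2e^{-\psi-\chi(ts)},\qquad
F_g'(t)=t^{m-1}\int_\Omega\big(m-ts\chi'(ts)\big)|g|^2e^{-\psi-\chi(ts)} .
\]
On a compact subinterval of $(0,\infty)$ we have $|F_g'|\le CF_g$ with $C$ independent of $g$, and hence $G(t')\le e^{C|t'-t|}G(t)$. So $G$ is locally Lipschitz, and it suffices to show that $G'(t)\ge0$ whenever this derivative exists.

Fix such a $t$, and let $g$ be the element of least norm of $f+\overline J$ in $L^2(\Omega,e^{-\psi-\chi(ts)})$. It is orthogonal to $J$ in that space. Replacing each $u_i$ by $u_i+\log t$ changes $s$ into $ts$ and leaves $J$ unchanged, so Lemma \ref{key} gives $F_g'(t)\ge0$. The nonnegative function $F_g-G$ vanishes at $t$. Therefore $G'(t)=F_g'(t)\ge0$.
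\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u_i:=p_i\varphi_i-\log(ap_i)$. The numbers $1/(ap_i)$ add up to $1$, so the arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
e^{(\varphi_1+\dots+\varphi_r)/a}\le s=\sum_i\frac{e^{p_i\varphi_i}}{ap_i}<1 .
\end{equation}
We have $f\in A^2(\Omega,\psi)$ because $\varphi_i<0$, and $J\subset\sum_i\Gamma(\Omega,\cI(p_i\varphi_i+\psi))$.

Choose a smooth convex $\chi$ which vanishes on $(-\infty,1]$ and is positive on $(1,\infty)$. Apply Theorem \ref{mono} to $k\chi$, where $k>0$. Since $\chi(s)=0$, we obtain for $t\ge1$
\[
c\le G(1)\le G(t)\le t^m\int_\Omega|f|^2e^{-\psi-k\chi(ts)} .
\]
Letting $k\to\infty$ proves
\begin{equation}\label{sublevel}
\int_{\{s\le1/t\}}|f|^2e^{-\psi}\ge c\,\min(1,t^{-m})
\end{equation}
for $t\ge1$. For $0<t<1$ the domain of integration is $\Omega$, and \eqref{sublevel} holds because $g=f$ is admissible in the definition of $c$. By \eqref{amgm}, Tonelli's theorem and \eqref{sublevel},
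\begin{equation}\label{final}
I\ge\int_\Omega|f|^2s^{-a}e^{-\psi}
=\int_0^\infty at^{a-1}\Big(\int_{\{s\le1/t\}}|f|^2e^{-\psi}\Big)dt
\ge c\Big(1+\frac a{m-a}\Big)=\frac{c}{1-a/m}.
\end{equation}
This is the required inequality.
\end{proof}

\begin{exam}
Let $r=n$, $\psi=0$, $f=1$, and let $\Omega$ be the unit ball. Take $u_i=\log|z_i|^2$, so that $s=|z|^2$. Every element of $J$ vanishes at the origin, so the least value of $\int_\Omega|g|^2$ on $1+J$ is the volume $V$ of $\Omega$. For $t\ge1$ the set $\{s\le1/t\}$ has volume exactly $Vt^{-n}$. In view of the limit $k\to\infty$ above, the exponent $m=n$ in Theorem \ref{mono} cannot be lowered here.
\end{exam}

\begin{rem}
Takakura \cite{T26} asks for the best constant in Theorem \ref{main}. For $r\le n$ it is $\prod_i(1-1/p_i)$, as one sees by iterating the case of one weight. Put $\psi_j:=\psi+\sum_{i>j}\varphi_i$ and $g_0:=f$, and fix $\delta>0$. That case gives successively $g_1,\dots,g_r\in\cO(\Omega)$ with
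\[
g_{j-1}-g_j\in\Gamma\big(\Omega,\cI(p_j\varphi_j+\psi_j)\big),\qquad
\int_\Omega|g_j|^2e^{-\psi_j}\le\Big(1-\frac1{p_j}+\delta\Big)\int_\Omega|g_{j-1}|^2e^{-\psi_{j-1}} .
\]
Since $\psi_j\le\psi$, the function $g_r$ is admissible for $c$. Letting $\delta\downarrow0$ gives $c\le I\prod_i(1-1/p_i)$ for every $r$.

For $r\le n$, equality holds on the unit polydisc with $f=1$, $\psi=0$ and $\varphi_i=p_i^{-1}\log|z_i|^2$, where $c=\pi^n$ and $I=\pi^n\prod_i(1-1/p_i)^{-1}$. For $n=r=2$ this is the example computed in \cite{T26}. We do not determine the best constant for $r>n$.
\end{rem}

\section{Relation to $L^2$ division}\label{sec:rel}

Theorem \ref{mono} contains a statement of division type. In the notation of Section \ref{sec:main}, suppose that $\int_\Omega|f|^2s^{-m}e^{-\psi}<\infty$. The proof of \eqref{sublevel} gives, for $t\ge1$,
\[
\inf_{g\in f+J}\int_\Omega|g|^2e^{-\psi}\le t^m\int_{\{s\le1/t\}}|f|^2e^{-\psi}\le\int_{\{s\le1/t\}}|f|^2s^{-m}e^{-\psi}.
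\]
The right side tends to $0$ as $t\to\infty$, so $f\in\overline J$.

In Skoda's theorem \cite{S}, the dimension enters through an inequality for tuples of $(0,1)$-forms. That inequality is used in \cite{T25,T26}, and also by Liu--Zhang \cite{LZ}, who derive division from the validity of H\"ormander's estimate. Its counterpart here is the identity \eqref{identity} together with $\tr_\omega\omega\le\rank\omega$. We can work with scalar functions because the projections $h_i$ are not required to have a prescribed sum: the orthogonality of $g$ disposes of each of them separately. This is why no kernel bundle appears.

Likewise, a weight paired with its tail integral, here $e^{-\chi}$ and $e^{-\sigma}$, is familiar from the optimal twisted estimates of \cite{GZext,T25}. Since we only need the sign of $G'$, the untwisted estimate suffices. The sharp division theorem of \cite{T25,T26} also bounds the norms of the individual summands. Theorem \ref{main} does not require those bounds, and we have not reproved them.

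\section*{AI usage statement}
The proofs and the text of this note were produced by an AI system.

\end{document}
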